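\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\area}{area}

\title{On Small Sets of Lines Supporting All Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how many lines are needed to accommodate the vertices of a crossing-free straight-line drawing of a planar graph on $n$ vertices.
We prove that $O(\sqrt n)$ lines always suffice, and that one explicit set of $O(\sqrt n)$ lines works for all such graphs.
Felsner obtained a bound of this order for $4$-connected triangulations, with lines depending on the graph.
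For general planar graphs no sublinear bound appears to have been published.
The exponent $1/2$ is best possible, even if the lines may depend on the graph.
\end{abstract}


\section{Introduction}

Let $G=(V,E)$ be a planar graph on $n$ vertices. An \emph{embedding} of $G$ represents the vertices by distinct points in the plane
and the edges by straight-line segments, so that no vertex or other edge meets the relative interior of an edge.

A point set is \emph{$n$-universal} if every planar graph on $n$ vertices has an embedding with its vertices in this set.
The grid drawings of de Fraysseix, Pach and Pollack~\cite{FPP} and of Schnyder~\cite{schnyder} give such sets of quadratic size.
Bannister et al.~\cite{bannister} improved the constant, and Gordon~\cite{gordon} recently reduced the size to $n^{1+o(1)}$.

For sets of lines the question has been asked in two forms.
In the form introduced by Dujmovi\'c et al.~\cite{dujmovic}, each vertex is told in advance on which of $n$ lines it has to lie.
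Then no large set of lines is universal for planar graphs~\cite{langerman}, nor even for trees, as shown by Fulek and Neuwirth~\cite{fulek}.
If the vertices may choose their lines, any $n$ lines will do~\cite{langerman}, and the problem becomes how \emph{few} lines are enough.
This is the form that we treat.

We say that a set of lines $\mathcal L$ \emph{supports} $G$ if $G$ has an embedding in which every vertex lies on a line of $\mathcal L$.
A line may carry many vertices. We call $\mathcal L$ \emph{$n$-universal} if it supports all planar graphs on $n$ vertices.
The least size $\pi(G)$ of a set of lines supporting $G$ is the \emph{weak line cover number} of Chaplick et al.~\cite{chaplick}.
It is unbounded on planar graphs~\cite{chaplick,ravsky}, and Eppstein~\cite{eppstein} constructed planar graphs with $\pi(G)=\Omega(n^{1/3})$.
Upper bounds below $n$ by more than a constant factor have been published for special classes only.
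Biedl et al.~\cite{biedl} determined $\pi(G)$ for complete stacked triangulations, and Felsner~\cite{felsner} proved that
a $4$-connected triangulation is supported by at most $\sqrt{2n}$ horizontal and vertical lines, whose positions depend on the triangulation.
Our main result gives a bound of this order for all planar graphs, with a single set of lines.

\begin{theorem}
\label{thm:main}
Let $n\ge 4$, $K=\lceil 20\sqrt n\,\rceil+3$ and $Q=3^{15n}$. In the $(X,Y)$-plane, the $6K+3$ lines
$$X=Q^m,\qquad Y=Q^m,\qquad Y=Q^mX\qquad\qquad (m\in\mathbb Z,\ |m|\le K)$$
form an $n$-universal set. In particular, $\pi(G)=O(\sqrt n)$ for every planar graph $G$ on $n$ vertices.
Moreover, the vertices can be placed at points $(3^a,3^b)$ with integers $|a|,|b|\le 15nK$.
\end{theorem}

Each of these lines contains $O(nK)$ such points. Hence, there is an $n$-universal \emph{point} set of size $O(n^2)$ that is covered by $O(\sqrt n)$ lines.
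The lines through the origin cannot be dispensed with, since lines of only two directions are needed in linear number for some planar graphs
(Proposition~\ref{prop:twoDirections}).

To show that the exponent in Theorem~\ref{thm:main} is the right one, we include a short refinement of Eppstein's counting argument.

\begin{theorem}
\label{thm:lower}
For every $n\ge 4$ there is a planar graph $G$ on $n$ vertices with $\pi(G)=\Omega\big(\sqrt{n/\log n}\big)$.
\end{theorem}

Thus, both the largest weak line cover number of a planar graph on $n$ vertices and the size of a smallest $n$-universal line set are $n^{1/2+o(1)}$.

In Section~\ref{se:prelim} we recall Schnyder labelings and prove two geometric lemmas.
Section~\ref{se:upper} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{se:lower} contains the lower bounds.
We close with open problems in Section~\ref{se:remarks}.


\section{Preliminaries}
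\label{se:prelim}

Let $G$ be a plane triangulation on $n\ge4$ vertices with outer vertices $r_1,r_2,r_3$ in counterclockwise order.
The other vertices are \emph{inner}. By a \emph{face} we mean a bounded face, so $G$ has $2n-5$ faces.
Indices from $\{1,2,3\}$ are taken modulo $3$.

Schnyder~\cite{schnyder} proved that the corners of the faces can be labeled by $1,2,3$ in the following way.
Every face has the labels $1,2,3$ in counterclockwise order. Around every inner vertex we see, counterclockwise, a nonempty interval of $1$'s,
a nonempty interval of $2$'s and a nonempty interval of $3$'s. All corners at $r_i$ have label $i$.
We fix such a labeling, and we write $f_i$ for the vertex of the face $f$ at the corner with label $i$.

The ordered pairs $(f_{i+1},f_{i+2})$, where $f$ is a face, are called \emph{$i$-arcs}.
Let $v$ be an inner vertex or $r_i$. The faces $f$ with $f_i=v$ are consecutive around $v$.
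Their $i$-arcs form a directed path $u_0u_1\ldots u_m$, $m\ge1$, which we call the \emph{$i$-fan} of $v$.
The \emph{faces of the fan} are thus given by $(f_i,f_{i+1},f_{i+2})=(v,u_{j-1},u_j)$ for $j=1,\ldots,m$.
If $v$ is inner, each of its three fans ends where the next one starts. Hence, $v$ has three neighbors $p_1(v),p_2(v),p_3(v)$, its \emph{parents},
such that the $i$-fan of $v$ leads from $p_{i+1}(v)$ to $p_{i+2}(v)$.

The next lemma collects standard facts on Schnyder labelings and the associated canonical orderings, see~\cite{schnyder,FO,FPP}.

\begin{lemma}
\label{lemma:schnyder}
The following holds for each $i\in\{1,2,3\}$.
\begin{enumerate}[(i)]
\item
The edges $vp_i(v)$, for $v$ inner, form a tree on the inner vertices and $r_i$.
\item
There is an ordering $v_1=r_{i+1},\,v_2=r_{i+2},\,v_3,\ldots,v_n=r_i$ of the vertices, and there are paths $C_2,\ldots,C_n$ from $v_1$ to $v_2$ with
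$C_2=v_1v_2$ and $C_n=v_1v_nv_2$, having the following property. For $3\le k\le n$, the $i$-fan $u_0\ldots u_m$ of $v_k$ is a subpath of $C_{k-1}$,
and $C_k$ arises from $C_{k-1}$ by replacing this subpath with $u_0v_ku_m$.
\end{enumerate}
\end{lemma}

We call the ordering in (ii) the \emph{$i$-th order}, and we let $d_i(v)$ denote the distance from $v$ to $r_i$ in the tree in (i).
By (ii), every vertex of the $i$-fan of $v$ precedes $v$ in the $i$-th order. Also by (ii), the $i$-arcs are precisely the edges of $C_2,\ldots,C_{n-1}$, that is, the pairs
\begin{equation}
\label{eq:arcs}
(r_{i+1},r_{i+2}),\qquad\text{and}\qquad (p_{i+1}(v),v),\quad (v,p_{i+2}(v))\quad\text{for $v$ inner.}
\end{equation}

A \emph{placement} assigns to every vertex $v$ a point $x(v)=(x_1(v),x_2(v),x_3(v))$ of the plane
$$\Pi=\{x\in\mathbb R^3\mid x_1+x_2+x_3=0\}.$$
The \emph{gap} of an $i$-arc $(u,w)$ is $x_i(w)-x_i(u)$. A placement is \emph{increasing} if for each $i$ all $i$-arcs have positive gaps.
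We think of a placement as a drawing of $G$ on doubly logarithmic paper.
Exponential stretching is a familiar device in this area~\cite{bannister}, and the following computation is the usual passage from a
tropical determinant to a real one, see~\cite{develin}.

\begin{lemma}
\label{lemma:exp}
If all gaps of a placement $x$ are at least $1$, then $v\mapsto(3^{x_2(v)},3^{-x_1(v)})$ is an embedding of $G$.
\end{lemma}

\begin{proof}
Let $f$ be a face and let $(X_j,Y_j)$ be the image of $f_j$. Note that $Y_j/X_j=3^{x_3(f_j)}$. Twice the signed area of the image of $f$ equals
$$X_1Y_2+X_2Y_3+X_3Y_1-X_1Y_3-X_3Y_2-X_2Y_1 .$$
Divided by $X_1Y_2$, the three subtracted terms are $3^{x_1(f_2)-x_1(f_3)}$, $3^{x_2(f_3)-x_2(f_1)}$ and $3^{x_3(f_1)-x_3(f_2)}$.
Each of these is at most $1/3$. Hence, every face is mapped to a positively oriented triangle.

The rest is a standard degree argument, see e.g.~\cite{lipman}. Extend the map affinely over the faces.
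By adding up the signed areas we see that the outer triangle is positively oriented as well. The number of preimages of a generic point equals
the winding number of the outer triangle around it, which is $1$ inside and $0$ outside.
The map is open away from the boundary and injective on the boundary. Hence, it is injective.
\end{proof}

The last lemma of this section is used only for the lower bounds. It is a variant of Eppstein's lemma on nested polygons~\cite{eppstein}.
Fix a finite set of lines $\mathcal L$. For an open triangle $\Delta$, let $\lambda(\Delta)$ be the number of lines of $\mathcal L$ that meet $\Delta$,
and let $\chi(\Delta)$ be the number of pairs of lines of $\mathcal L$ that cross in $\Delta$.

\begin{lemma}
\label{lemma:nested}
Let $\Delta_0,\ldots,\Delta_d$ be open triangles with their corners on lines of $\mathcal L$, such that each $\Delta_j$, $j<d$, contains the closure of $\Delta_{j+1}$.
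If $\lambda(\Delta_0)<d$, then some three lines of $\mathcal L$ cross pairwise, and $\chi(\Delta_0)\ge\lambda(\Delta_d)/2$.
\end{lemma}

\begin{proof}
The sequence $\lambda(\Delta_0)\ge\ldots\ge\lambda(\Delta_d)\ge0$ cannot be strictly decreasing. So for some $j<d$ every line of $\mathcal L$ that meets $\Delta_j$ also meets $\Delta_{j+1}$.
Choose a line of $\mathcal L$ through each corner of $\Delta_{j+1}$. Such a line meets $\Delta_j$, and hence it joins its corner to an interior point of the opposite side.
Therefore the three chosen lines cross pairwise in $\Delta_{j+1}$.

A line $g\in\mathcal L$ that meets $\Delta_d$ strictly separates two corners $a,b$ of $\Delta_{j+1}$. Let $o$ be the crossing point of the lines chosen for $a$ and $b$.
Then $g$ differs from both of these lines and meets the polygonal path $aob$ in a point of $\Delta_{j+1}$. Thus, every line meeting $\Delta_d$ belongs to a pair counted by $\chi(\Delta_0)$.
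\end{proof}


\section{Embeddability on three pencils of lines}
\label{se:upper}

Theorem~\ref{thm:main} follows from the next statement about placements.

\begin{theorem}
\label{thm:placement}
Let $K=\lceil 20\sqrt n\,\rceil+3$. Every plane triangulation on $n\ge4$ vertices has an increasing placement $x^*$ such that
all coordinates are integer multiples of $\frac1{15n}$ in $[-K,K]$, and every vertex has at least one integer coordinate.
\end{theorem}

We first carry out the deduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By adding edges we may assume that the graph is a triangulation. Let $x^*$ be given by Theorem~\ref{thm:placement}.
The placement $15n\,x^*$ has integer coordinates and all its gaps are at least $1$. By Lemma~\ref{lemma:exp},
$$v\mapsto (X,Y)=\big(Q^{x^*_2(v)},\,Q^{-x^*_1(v)}\big)$$
is an embedding. We have $Y/X=Q^{x^*_3(v)}$, so one of $X$, $Y$ and $Y/X$ equals $Q^m$ for an integer $m$ with $|m|\le K$.
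\end{proof}

The remainder of the section is devoted to the proof of Theorem~\ref{thm:placement}.

\paragraph{Outline}
Given a placement $x$, we associate with every face $f$ its \emph{cell}
$$R(f)=\{z\in\Pi\mid x_i(f_{i+1})<z_i<x_i(f_{i+2})\ \text{ for } i=1,2,3\},$$
an intersection of three strips. We measure areas in $\Pi$ by projecting to two of the coordinates. The result does not depend on which two we take.

One can picture every inner vertex as the center of a tripod whose three legs are parallel to the three families of strips.
The $i$-th leg of $v$ ends on the tripod of $p_i(v)$, and the cells are the regions between the tripods.
Contact systems of this kind go back to de Fraysseix, Ossona de Mendez and Rosenstiehl~\cite{FOR}.
We use the picture only as a guide.

In Stage~1 we find a placement of diameter $O(\sqrt n)$ in which every cell has area at least $50$.
This is an analog, for three directions, of prescribing areas in rectangular dissections~\cite{wimer}, which Alam et al.~\cite{alam} combined with Schnyder labelings to construct cartograms.
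It matters that we work with cells, since the actual triangles of an embedding cannot always be given equal areas~\cite{ringel}.

A large cell may still be very thin, so the vertices cannot be moved independently of each other.
In Stage~2 we show that an $i$-arc can have a small gap only if the $i$-th legs of its inner endpoints are long.
In other words, if the $i$-th leg of $v$ is short, then there is room to change the $i$-th coordinate of $v$.
In Stage~3 we round the three coordinates one at a time, and we let the coordinates with room absorb the discrepancy in $x_1+x_2+x_3=0$.

\paragraph{Stage 1} We make all cells large.

\begin{proposition}
\label{prop:area}
There is a placement $x$ such that $\area R(f)\ge50$ for every face $f$, and $|x_i(v)|<20\sqrt n$ for every inner vertex $v$ and every $i$.
\end{proposition}

Such a placement is increasing, because no cell is empty.

\begin{proof}
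In this proof ``fan'' means $3$-fan, and $v_1,\ldots,v_n$ and $C_2,\ldots,C_n$ are as in Lemma~\ref{lemma:schnyder} for $i=3$.
On $\Pi$ we use the coordinates $t=x_3$ and $h=x_1-x_2$. Thus, $x_1=(h-t)/2$ and $x_2=-(h+t)/2$.
For a vertex $v$ placed at $(t(v),h(v))$ we define its \emph{roof} as the function
$$\rho_v(t)=h(v)-|t-t(v)|.$$
The cell of a face $f$ then consists of the points with
$$t(f_1)<t<t(f_2)\qquad\text{and}\qquad\max\{\rho_{f_1}(t),\rho_{f_2}(t)\}<h<\rho_{f_3}(t),$$
and for $t(f_1)<t(f_2)$ we have
\begin{equation}
\label{eq:area}
\area R(f)=\frac12\int_{t(f_1)}^{t(f_2)}\big(\rho_{f_3}-\max\{\rho_{f_1},\rho_{f_2}\}\big)^+\,dt .
\end{equation}

Put $W=10\sqrt n$ and $\varepsilon=\frac1{8n}$. Let $D$ be the set of all vectors $w=(w_f)$, indexed by the faces, such that $w_f\ge\varepsilon$ for all $f$,
and the entries of the faces of each fan sum to $1$. Every face belongs to exactly one fan, and there are fewer than $2n$ faces.
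Hence, $D$ is a nonempty compact convex set. With every $w\in D$ we associate a placement.

We define $t$ in reverse order. Let $t(r_1)=0$, $t(r_3)=W/2$ and $t(r_2)=W$. Suppose that $t$ is defined and strictly increasing along $C_k$, $k\ge3$,
and let $u_0\ldots u_m$ be the fan of $v_k$. Then $t(u_0)<t(u_m)$. We choose $t(u_1),\ldots,t(u_{m-1})$ so that
$$t(f_2)-t(f_1)=w_f\,\big(t(u_m)-t(u_0)\big)$$
for every face $f$ of this fan. Now $t$ is strictly increasing along $C_{k-1}$. In the end $t$ is defined on all vertices.

We define $h$ in forward order. Let $h(r_1)=h(r_2)=0$. For $k=3,\ldots,n$, let $h(v_k)$ be the least value for which all faces of the fan of $v_k$ have cells of area at least $50$.
As a function of $h(v_k)$, the expression~\eqref{eq:area} is continuous and nondecreasing. It vanishes for very negative values, is strictly increasing once it is positive, and tends to infinity.
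So it takes the value $50$ exactly once, at a point depending continuously on the data defined before.
Therefore $h$ is well defined, and the placement depends continuously on $w$.

Let $e_f(w)=\area R(f)-50$ be the \emph{excess} of $f$. All excesses are nonnegative, and every fan has a face of excess zero.
By Brouwer's theorem, the map that sends $w$ to the point of $D$ nearest to $w-e(w)$ has a fixed point, which from now on we denote by $w$. It satisfies
$$\langle e(w),\,w'-w\rangle\ge0\qquad\text{for all } w'\in D.$$
Consequently,
\begin{equation}
\label{eq:excess}
e_f(w)>0\quad\text{implies}\quad w_f=\varepsilon .
\end{equation}
Indeed, otherwise we could move a little weight from $f$ to a face of excess zero in the same fan, and obtain $w'\in D$ with $\langle e(w),w'-w\rangle<0$.

It remains to bound the coordinates of the placement $x$ associated with $w$. Let $B=h(r_3)/2+W/4$. We have
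$$x(r_1)=(0,0,0),\qquad x(r_2)=(-W/2,\,-W/2,\,W),\qquad x(r_3)=(B-W/2,\,-B,\,W/2).$$
As $x$ is increasing, by~\eqref{eq:arcs} and by following parents to the outer vertices we get $x_i(r_{i+1})<x_i(v)<x_i(r_{i+2})$ for every inner $v$. That is,
\begin{equation}
\label{eq:range}
-W/2<x_1(v)<B-W/2,\qquad -B<x_2(v)<0,\qquad 0<x_3(v)<W .
\end{equation}
We show that $B\le20\sqrt n$ by estimating the total area $S$ of the cells in two ways.

By~\eqref{eq:range}, the first coordinate varies by at most $B$ on any cell. By~\eqref{eq:excess}, the third coordinate varies by at most $\varepsilon W$ on a cell of positive excess. Hence,
\begin{equation}
\label{eq:upper}
S\le 2n\,(50+\varepsilon WB)=100n+WB/4 .
\end{equation}

For the other estimate, let $\varphi_k$ be the function on $[0,W]$ that equals $\max\{\rho_p,\rho_q\}$ between $t(p)$ and $t(q)$, for each edge $pq$ of $C_k$.
(Its values at the finitely many points $t(p)$ are irrelevant.)
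Let $v=v_k$, $k\ge3$, have the fan $u_0\ldots u_m$. The functions $\varphi_k$ and $\varphi_{k-1}$ agree outside $I=[t(u_0),t(u_m)]$. We claim that
\begin{equation}
\label{eq:floor}
\varphi_k\le\max\{\varphi_{k-1},\rho_v\}\qquad\text{on } I.
\end{equation}
It suffices to bound $\rho_{u_0}$ and $\rho_{u_m}$ on $I$ by the right-hand side. Between $t(u_0)$ and $t(u_1)$ we have $\rho_{u_0}\le\varphi_{k-1}$.
Since the first face of the fan has a nonempty cell, $\rho_v>\rho_{u_0}$ at some point of this interval.
To the right of $t(u_0)$ the roof $\rho_{u_0}$ has slope $-1$, so $\rho_v-\rho_{u_0}$ is nondecreasing there. Thus, $\rho_{u_0}<\rho_v$ for $t\ge t(u_1)$.
The argument for $\rho_{u_m}$ is symmetric, and~\eqref{eq:floor} follows.

By~\eqref{eq:area} and~\eqref{eq:floor}, $\frac12\int(\varphi_k-\varphi_{k-1})$ is at most the total area of the cells in the fan of $v_k$.
We sum over $k$, and use $\varphi_2\le0$ and $\varphi_n\ge\rho_{r_3}\ge h(r_3)-W/2$. This gives
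\begin{equation}
\label{eq:lower}
S\ge\frac12\int_0^W(\varphi_n-\varphi_2)\,dt\ge\frac W2\Big(h(r_3)-\frac W2\Big)=W\Big(B-\frac W2\Big).
\end{equation}
From~\eqref{eq:upper} and~\eqref{eq:lower} we obtain $\frac34B\le\frac{100n}W+\frac W2=15\sqrt n$. So $B\le 20\sqrt n$, and~\eqref{eq:range} completes the proof.
\end{proof}

\paragraph{Stage 2} From now on $x$ is the placement from Proposition~\ref{prop:area}.
For an inner vertex $v$ we define the \emph{length of its $i$-th leg} as
$$\ell_i(v)=\min\big\{x_{i+1}(p_i(v))-x_{i+1}(v),\ \ x_{i-1}(v)-x_{i-1}(p_i(v))\big\}.$$
By~\eqref{eq:arcs}, the two terms are the gaps of the $(i+1)$-arc $(v,p_i(v))$ and of the $(i-1)$-arc $(p_i(v),v)$.
The leg is \emph{short} if $\ell_i(v)<5$, and \emph{long} otherwise.

\begin{proposition}
\label{prop:legs}
If the $i$-th leg of an inner vertex $v$ is short, then every $i$-arc with endpoint $v$ has gap at least $5$.
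\end{proposition}

\begin{proof}
All definitions involved are invariant under a cyclic shift of the indices, so let $i=3$. Write $p=p_3(v)$.
Suppose that $v\in\{f_1,f_2\}$ for a face $f$ with $g=x_3(f_2)-x_3(f_1)<5$. We show that $\ell_3(v)\ge5$.
The cell $R(f)$ has area at least $50$, and the third coordinate varies by at most $g$ on it. Hence, each of the other two coordinates varies by more than $10$ on $R(f)$.

First, let $v=f_1$. All points $z\in R(f)$ satisfy $z_2<x_2(v)$ and $z_3<x_3(v)+5$. We can therefore choose $z\in R(f)$ with
$$z_2<x_2(v)-10,\qquad\text{and thus}\qquad z_1=-z_2-z_3>x_1(v)+5 .$$
Let $u_0\ldots u_m$ be the $1$-fan of $v$. Then $u_m=p$, and $f_3=u_j$ for some $j\ge1$. Since $x_1$ increases along this fan,
$$x_1(p)\ge x_1(u_j)>z_1>x_1(v)+5 .$$
If $j=m$, we also have $x_2(p)<z_2<x_2(v)-10$, and we are done.
If $j<m$, take a point $z'$ in the cell of the last face of the fan, whose vertices with labels $1,2,3$ are $v,u_{m-1},p$.
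Then $z'_3>x_3(v)$ and $z'_1>x_1(u_{m-1})\ge x_1(u_j)>x_1(v)+5$. So $x_2(p)<z'_2=-z'_1-z'_3<x_2(v)-5$, as required.

The case $v=f_2$ is the mirror image. We choose $z\in R(f)$ with $z_1>x_1(v)+10$. As $z_3>x_3(v)-5$, we get $z_2<x_2(v)-5$.
Let $u_0\ldots u_m$ be the $2$-fan of $v$. Then $u_0=p$ and $f_3=u_j$ for some $j<m$, so $x_2(p)\le x_2(u_j)<z_2<x_2(v)-5$.
If $j=0$, then $x_1(p)>z_1>x_1(v)+10$. If $j>0$, take a point $z'$ in the cell of the first face of the fan, whose vertices with labels $1,2,3$ are $u_1,v,p$.
Then $z'_3<x_3(v)$ and $z'_2<x_2(u_1)\le x_2(u_j)<x_2(v)-5$, and so $x_1(p)>z'_1>x_1(v)+5$.
\end{proof}

\paragraph{Stage 3} We now move the inner vertices. The words ``short'' and ``long'' continue to refer to $x$.
When the index $i$ is clear, we write $v^-=p_{i+1}(v)$ and $v^+=p_{i+2}(v)$ for the two ends of the $i$-fan of an inner vertex $v$.
By the definition of the leg lengths,
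\begin{equation}
\label{eq:gaps}
x_i(v)-x_i(v^-)\ge\ell_{i+1}(v)\qquad\text{and}\qquad x_i(v^+)-x_i(v)\ge\ell_{i+2}(v).
\end{equation}

We shall use the following observation twice. Suppose that we assign values from a linearly ordered set to the vertices in the $i$-th order, the value of $r_{i+1}$ being smaller than that of $r_{i+2}$.
Suppose also that every inner vertex $u$ treated so far got a value (strictly) between those of $u^-$ and $u^+$.
By~\eqref{eq:arcs}, the values then increase (strictly) along the $i$-fan of the next vertex $v$. In particular, the value of $v^-$ is (strictly) below that of $v^+$.

First we round to integers, allowing ties.

\begin{proposition}
\label{prop:integer}
There are integers $y_i(v)\in\{\lfloor x_i(v)\rfloor,\lceil x_i(v)\rceil\}$, for $v$ inner and $i=1,2,3$, such that
\begin{enumerate}[(i)]
\item $y_i(u)\le y_i(w)$ for every $i$-arc $(u,w)$, where we put $y_i(r_{i+1})=-\infty$ and $y_i(r_{i+2})=+\infty$;
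\item $y_1(v)+y_2(v)+y_3(v)=0$ if $v$ has no short leg.
\end{enumerate}
\end{proposition}

\begin{proof}
The fractional parts of the three coordinates of a point of $\Pi$ sum to $0$, $1$ or $2$. For a vertex with no short leg we round that many non-integer coordinates up and the others down. This gives (ii).

Now fix $i$ and go through the inner vertices $v$ in the $i$-th order, maintaining $y_i(v^-)\le y_i(v)\le y_i(v^+)$.
If $v$ has no short leg, these inequalities hold by~\eqref{eq:gaps}. Otherwise, we put
$$y_i(v)=\max\{\lfloor x_i(v)\rfloor,\ y_i(v^-)\}.$$
Since $x_i(v^-)<x_i(v)$, we have $y_i(v^-)\le\lceil x_i(v)\rceil$, so $y_i(v)$ is one of the two permitted values.
Since $x_i(v)<x_i(v^+)$, we have $\lfloor x_i(v)\rfloor\le y_i(v^+)$. Finally, $y_i(v^-)\le y_i(v^+)$ by the observation. Hence, $y_i(v)\le y_i(v^+)$.
\end{proof}

Next we break the ties. For a vertex with exactly one short leg, this must be done so that the perturbations of the other two coordinates cancel.

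\begin{proposition}
\label{prop:ties}
There are integers $\xi_i(v)\in[-3n,3n]$, for $v$ inner and $i=1,2,3$, such that
\begin{enumerate}[(i)]
\item $\xi_i(u)<\xi_i(w)$ for every $i$-arc $(u,w)$ with $y_i(u)=y_i(w)$;
\item $\xi_1(v)=\xi_2(v)=\xi_3(v)=0$ if $v$ has no short leg;
\item $\xi_{j-1}(v)+\xi_{j+1}(v)=0$ if the $j$-th leg is the only short leg of $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to find real numbers satisfying (i)--(iii). Indeed, if $s_1<s_2<\ldots$ are their distinct nonzero absolute values, of which there are at most $3n$,
then replacing every $\pm s_k$ with $\pm k$ preserves (i)--(iii).

Fix $i$ and go through the inner vertices $v$ in the $i$-th order. We say that $v$ is \emph{tied} with $v^-$ (resp.\ $v^+$) if the two have the same value of $y_i$.
Ties occur only between inner vertices. By~\eqref{eq:gaps}, a tie with $v^-$ is possible only if leg $i+1$ of $v$ is short, and a tie with $v^+$ only if leg $i+2$ is short.
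We maintain that the pairs $(y_i,\xi_i)$ increase strictly, in the lexicographic sense, from $v^-$ to $v$ to $v^+$, and that
\begin{equation}
\label{eq:depth}
-d_{i+2}(v)\le\xi_i(v)\le d_{i+1}(v).
\end{equation}
Since $d_{i+1}(v^-)=d_{i+1}(v)-1$ and $d_{i+2}(v^+)=d_{i+2}(v)-1$, the bounds~\eqref{eq:depth} for the earlier vertices give
\begin{equation}
\label{eq:room}
\xi_i(v^-)<d_{i+1}(v)\qquad\text{and}\qquad\xi_i(v^+)>-d_{i+2}(v),
\end{equation}
whenever the respective parent is inner. We distinguish four cases according to the legs $i+1$ and $i+2$ of $v$.
\begin{enumerate}[(a)]
\item If both are long, we put $\xi_i(v)=0$. There is no tie.
\item If leg $i+1$ is short and leg $i+2$ is long, we put $\xi_i(v)=d_{i+1}(v)$. The only possible tie is with $v^-$, and it is broken correctly by~\eqref{eq:room}.
\item If leg $i+1$ is long and leg $i+2$ is short, we put $\xi_i(v)=-d_{i+2}(v)$. The only possible tie is with $v^+$, and it is broken correctly by~\eqref{eq:room}.
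\item If both are short, we choose $\xi_i(v)$ strictly between $-d_{i+2}(v)$ and $d_{i+1}(v)$, larger than $\xi_i(v^-)$ if $v$ is tied with $v^-$,
and smaller than $\xi_i(v^+)$ if $v$ is tied with $v^+$. These demands are compatible by~\eqref{eq:room}, and because
$\xi_i(v^-)<\xi_i(v^+)$ by the observation if both ties occur.
\end{enumerate}
This proves (i) and (ii). If the $j$-th leg is the only short leg of $v$, then (b) applies for $i=j-1$ and (c) applies for $i=j+1$.
So $\xi_{j-1}(v)=d_j(v)=-\xi_{j+1}(v)$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:placement}]
For an inner vertex $v$ let
$$z_i(v)=y_i(v)+\frac{\xi_i(v)}{15n}.$$
The second summand is at most $1/5$ in absolute value. Hence, $|z_i(v)-x_i(v)|<6/5$, and by Propositions~\ref{prop:integer} and~\ref{prop:ties}
we have $z_i(u)<z_i(w)$ for every $i$-arc $(u,w)$ between inner vertices. We define $x^*(v)\in\Pi$ as follows.
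\begin{enumerate}[(a)]
\item If $v$ has no short leg, then $x^*(v)=(z_1(v),z_2(v),z_3(v))$. This is an integer point of $\Pi$.
\item If the $j$-th leg is the only short leg of $v$, then $x^*_{j\pm1}(v)=z_{j\pm1}(v)$ and $x^*_j(v)=-z_{j-1}(v)-z_{j+1}(v)$.
The last number is an integer by Proposition~\ref{prop:ties}(iii).
\item If $v$ has at least two short legs, let $\{i,j,k\}=\{1,2,3\}$ with legs $j$ and $k$ short.
Then $x^*_i(v)=z_i(v)$, $x^*_j(v)=y_j(v)$ and $x^*_k(v)=-z_i(v)-y_j(v)$.
\end{enumerate}
In every case $v$ has an integer coordinate, all its coordinates are multiples of $\frac1{15n}$, and $|x^*_i(v)-x_i(v)|<12/5$ for all $i$.
In particular, $|x^*_i(v)|<20\sqrt n+12/5<K$. Note also that $x_i^*(v)=z_i(v)$ whenever the $i$-th leg of $v$ is long.

Let $(u,w)$ be an $i$-arc between inner vertices. If the $i$-th legs of $u$ and $w$ are both long, then $x^*_i(u)=z_i(u)<z_i(w)=x^*_i(w)$.
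Otherwise, the gap of the arc in $x$ is at least $5$ by Proposition~\ref{prop:legs}, and so its gap in $x^*$ exceeds $5-2\cdot\frac{12}5>0$.

Finally, we place the outer vertex $r_j$ at the point with $x^*_j=0$, $x^*_{j+1}=K$ and $x^*_{j+2}=-K$.
Then $x_i^*(r_{i+1})=-K$ and $x_i^*(r_{i+2})=K$. By~\eqref{eq:arcs}, every $i$-arc with an outer endpoint starts at $r_{i+1}$ or ends at $r_{i+2}$, so its gap is positive too.
Thus, $x^*$ is increasing.
\end{proof}


\section{Non-embeddability on fewer lines}
\label{se:lower}

Like Eppstein~\cite{eppstein}, we build a graph that requires more crossings than a small set of lines can provide.
Lemma~\ref{lemma:nested} lets us charge many crossings to a single family of nested triangles.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We define plane graphs $B_k$ recursively. The graph $B_0$ is a triangle with one vertex inside.
For $k\ge1$, the graph $B_k$ consists of $2^k+1$ vertex-disjoint nested triangles, with two copies of $B_{k-1}$ placed side by side inside the innermost one.
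By induction, $B_k$ has $2^k(3k+7)-3$ vertices.

Suppose that $B_k$ is embedded with its vertices on the lines of $\mathcal L$ and with its triangles nested as in the definition. Let $\Delta$ be the interior of its outermost triangle. We claim that
\begin{equation}
\label{eq:dichotomy}
\lambda(\Delta)\ge2^k\qquad\text{or}\qquad\chi(\Delta)\ge2^{k-2}.
\end{equation}
For $k=0$, the line through the inner vertex shows that $\lambda(\Delta)\ge1$. Let $k\ge1$ and $\lambda(\Delta)<2^k$.
If the interior of one of the two copies of $B_{k-1}$ is met by at least $2^{k-1}$ lines, then Lemma~\ref{lemma:nested} with $d=2^k$ gives $\chi(\Delta)\ge2^{k-2}$.
Otherwise, by induction, at least $2^{k-3}$ pairs of lines cross inside each of the two copies. This proves~\eqref{eq:dichotomy}.

Now take $2^{k+1}+1$ copies of $B_k$ side by side and add edges to get a triangulation $H_k$.
A triangulation can be drawn on the sphere in only one way, up to homeomorphism. Hence, in any embedding of $H_k$, all copies except possibly one
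(the one containing the outer face) are nested as in the definition and have pairwise disjoint interiors.
If fewer than $2^k$ lines supported $H_k$, then by~\eqref{eq:dichotomy} at least $2^{k+1}\cdot2^{k-2}>\binom{2^k}2$ pairs of them would cross, which is absurd.
So $\pi(H_k)\ge2^k$, while $H_k$ has $O((k+1)4^k)$ vertices. For large $n$ we choose the largest $k$ such that $H_k$ has at most $n$ vertices, and add isolated vertices.
\end{proof}

The same lemma shows that horizontal and vertical lines, which suffice for $4$-connected triangulations~\cite{felsner}, are of little use in general.

\begin{proposition}
\label{prop:twoDirections}
For every $d\ge1$ there is a planar graph on $6d+3$ vertices that is not supported by fewer than $d$ lines having at most two directions.
\end{proposition}

\begin{proof}
Take $2d+1$ vertex-disjoint nested triangles and add edges to get a triangulation. Whichever face is the outer one, $d+1$ of these triangles are nested in the embedding.
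Among lines of two directions no three cross pairwise, so Lemma~\ref{lemma:nested} applies.
\end{proof}


\section{Concluding remarks}
\label{se:remarks}

We have shown that $O(\sqrt n)$ fixed lines support all planar graphs on $n$ vertices, and that the exponent cannot be lowered.
A factor of order $\sqrt{\log n}$ remains between Theorems~\ref{thm:main} and~\ref{thm:lower}. We do not know which of the two bounds is closer to the truth,
nor whether a universal set must be larger than a set tailored to the worst graph by more than a constant factor. No attempt was made to optimize the constants.

Our lines form three pencils whose centers are not collinear. It would be interesting to know whether three classes of parallel lines are as efficient,
and whether the coordinates, which have $O(n^{3/2})$ bits, can be made polynomially bounded.
Finally, Stage~1 rests on Brouwer's theorem, while the other steps are explicit. We leave open whether a placement as in Proposition~\ref{prop:area} can be computed in polynomial time.


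\end{document}
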